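\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\chf}{\mathbf{1}}
\newcommand{\qv}[1]{\langle #1\rangle}

\begin{document}
\title{Markov bridges without transition densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a real-valued strong Markov semimartingale on $[0,T]$ with continuous paths. It may be time-inhomogeneous and degenerate, and nothing is assumed about its transition function. We show that $X$ remains a semimartingale on the closed interval when conditioned on $X_T$ in two cases: a) $X$ is a local martingale, and then the total variation of the new drift obeys a universal inequality of Davis type; b) $X$ has modulus of continuity $O(|\log\delta|^{-\gamma})$ for some $\gamma>1$. The conclusion fails for $\gamma=1$. It also fails in the plane, even for an autonomous stochastic differential equation (SDE) with smooth bounded coefficients. When $X$ solves a scalar SDE with Borel coefficients we identify the SDE of its bridges and prove weak and strong uniqueness theorems for it. If the transition probabilities have full support, bridges exist from every starting point to every interior endpoint.
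\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the dynamics of a continuous Markov process on a finite interval $[0,T]$ whose terminal value has been prescribed. The model case is Brownian motion conditioned on $X_T=z$, which solves
\[
X_t=x+B_t+\int_0^t\frac{z-X_s}{T-s}\,ds .
\]
The drift is not square integrable near $T$. It is, however, integrable, so that the bridge is a semimartingale on the closed interval. If the original process is given by
\begin{equation}\label{e:sde}
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dB_t,\qquad a=\sigma^2,
\end{equation}
one expects its bridge to solve
\begin{equation}\label{e:bridge}
dX_t=\{b(t,X_t)+a(t,X_t)\beta(t,X_t)\}\,dt+\sigma(t,X_t)\,dB_t,
\end{equation}
where $\beta(t,x)=\partial_x\log p(t,x;T,z)$ and $p$ is the transition density.

The existing justifications of (\ref{e:bridge}) begin with hypotheses on $p$. Bridge laws were constructed in \cite{FPY} under a duality assumption and in \cite{CUB} for continuous densities. \c{C}etin and Danilova \cite{CD}, whose work is our starting point, obtained weak and strong solutions of (\ref{e:bridge}) in any dimension when $p$ is of class $C^{1,2}$ and satisfies certain off-diagonal conditions. Jacod's theorem \cite{Jacod} on the enlargement of a filtration by $X_T$ asks only that conditional densities exist, but its conclusion stops short of $T$. Integrability of the drift up to $T$ is usually derived from heat kernel estimates: see \cite{Bismut} and \cite{Gun} for Riemannian Brownian motion, \cite{Li} for a class of hypoelliptic diffusions, and \cite{Ish} for uniformly elliptic equations with Lipschitz coefficients.

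Conditioning on $X_T$ makes sense without any density, however. It is therefore natural to ask whether the SDE representation is a consequence of analytic regularity, or of the strong Markov property itself. We will show that the answer depends on the dimension.

On the line no hypothesis on the transition function is needed. Every continuous strong Markov local martingale remains a semimartingale on $[0,T]$ given $X_T$, and its drift satisfies
\[
E\int_0^T|\beta_t|\,d\qv{X}_t\le C\,E\sup_{t\le T}|X_t-X_0|
\]
with an absolute constant. A continuous strong Markov semimartingale remains one as soon as its paths have modulus $O(|\log\delta|^{-\gamma})$ with $\gamma>1$, and this exponent is sharp. In particular, all strong Markov solutions of (\ref{e:sde}) with locally bounded Borel coefficients are covered. Regular time-homogeneous diffusions on the line have good densities \cite{McKean}, a fact that is used in \cite{CD}. In our generality the transition probabilities need not even be dominated by a $\sigma$-finite measure.

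In the plane the answer is negative. We construct an autonomous SDE with smooth bounded coefficients whose terminal value determines the whole path with probability close to one. Its bridges and its time reversal fail to be semimartingales. Thus, smoothness of the coefficients cannot replace the hypotheses on densities in \cite{CD}, nor those in the time reversal theorems of \cite{HP} and \cite{MNS}. The device of recording a path in a time delay comes from Walsh's non-Markovian example \cite{Walsh}.

The positive results rest on the total positivity of one-dimensional transition functions, which is due to Karlin and McGregor \cite{KM}; see \cite{Hobson} and \cite{Bogso} for other uses of this order structure. We approximate $X_T$ by finite partitions, as in \cite{Yor}, and obtain a process $\kappa$ that plays the role of the conditional mean of $|\beta|$. The clock $\int\kappa^2d\qv{X}$ measures the information acquired about $X_T$, and it typically diverges. Our main estimate says that once this clock has reached $k$, the position of $X$ at a later time can be predicted with an error that is exponentially small in $k$. Little quadratic variation is then left, and the Cauchy--Schwarz inequality makes $\int\kappa\,d\qv{X}$ converge.

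Section 2 states the results and gives examples. Section 3 establishes the prediction estimate and Section 4 the semimartingale property. The SDE is treated in Section 5 and the counterexamples in Section 6. Two technical lemmas are left to the Appendix.

\section{Main results and examples}

Let $T<\infty$, let $\bfE\subset\bbR$ be an interval, and let $X$ be the coordinate process on $\Omega=C([0,T],\bfE)$, with $\cB_t=\sigma(X_s;s\le t)$. Monotonicity is understood in the weak sense unless stated otherwise.

\begin{assumption}\label{a:M}
\begin{enumerate}
\item $(P^{s,x})_{(s,x)\in[0,T]\times\bfE}$ is a Borel family of probability measures on $\Omega$ with $P^{s,x}(X_r=x,\ r\le s)=1$.
\item If $\tau$ is a $(\cB_t)$-stopping time with values in $[s,T]$, the $P^{s,x}$-conditional law of $X_{\tau\vee\cdot}$ given $\cB_\tau$ is $P^{\tau,X_\tau}$.
\item For a fixed $x_0\in\bfE$, $X$ is a semimartingale on $[0,T]$ under $P:=P^{0,x_0}$.
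\end{enumerate}
\end{assumption}

We write $(P_{s,t})$ for the transition function, $(\cF_t)$ for the usual $P$-augmentation of $(\cB_t)$, and $X=x_0+M+A$ for the canonical decomposition, $M$ being the local martingale. Let $\mu$ be the law of $X_T$, $(P^z)$ a regular version of $P(\cdot\,|X_T=z)$, and $\cG_t=\bigcap_{u>t}(\cF_u\vee\sigma(X_T))$. For $\gamma>0$ consider the condition
\begin{equation}\label{e:mod}
\sup_{|t-s|\le\delta}|X_t-X_s|=O(|\log\delta|^{-\gamma})\quad\mbox{as }\delta\to0,\qquad P\mbox{-a.s.},
\end{equation}
in which the implied constant may be random. H\"older continuous paths satisfy it for every $\gamma$.

\begin{theorem}\label{t:main}
Let Assumption \ref{a:M} hold. Suppose that either $X$ is a local martingale, or (\ref{e:mod}) holds for some $\gamma>1$. Then there is a $(\cG_t)$-predictable process $\beta$ such that $\int_0^T|\beta_t|\,d\qv{M}_t<\infty$ a.s. and
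\[
M_t-\int_0^t\beta_s\,d\qv{M}_s,\qquad t\in[0,T],
\]
is a $(\cG_t)$-local martingale. For $\mu$-a.e. $z$ it is also a $P^z$-local martingale, so that $X$ is a $P^z$-semimartingale on $[0,T]$. Moreover, if $X$ is a local martingale,
\begin{equation}\label{e:davis}
E\int_0^T|\beta_t|\,d\qv{X}_t\le 520\,E\sup_{t\le T}|X_t-x_0| .
\end{equation}
\end{theorem}

\begin{remark}
No attempt has been made to optimise the constant. If the right side of (\ref{e:davis}) is finite, then $X_T-x_0=E[\int_0^T\beta\,d\qv X\,|\,X_T]$, so the left side is at least $E|X_T-x_0|$. Note also that the theorem concerns $X$ itself. Already in the Brownian case there are other $(\cF_t)$-martingales that are not $(\cG_t)$-semimartingales on $[0,T]$; see \cite{JY}.
\end{remark}

Neither the exponent nor the dimension can be improved.

\begin{theorem}\label{t:sharp}
\begin{enumerate}
\item There is a family satisfying Assumption \ref{a:M} for which $X$ is a bounded submartingale and (\ref{e:mod}) holds with $\gamma=1$, but for $\mu$-a.e. $z$ the process $X$ is not a $P^z$-semimartingale on $[0,T]$.
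\item For every $\eps\in(0,1)$ there are a function $f:\bbR^2\to\bbR$, bounded together with all its derivatives, and a Borel map $\Psi:\bbR\to C([0,T],\bbR^2)$ such that the solution of
\begin{equation}\label{e:plane}
dX^1_t=dB_t,\qquad dX^2_t=f(X^1_t,X^2_t)\,dt,\qquad X_0=0,
\end{equation}
satisfies $P(X=\Psi(X^2_T)\mbox{ on }[0,T])\ge1-\eps$. For a set of endpoints of probability at least $1-\eps$, the bridge is not a semimartingale on any subinterval of $[0,T]$. Nor is $(X_{T-t})$ in its own filtration.
\end{enumerate}
\end{theorem}

We next turn to the SDE.

\begin{assumption}\label{a:S}
Assumption \ref{a:M} holds, $b$ and $\sigma$ are Borel functions on $[0,T]\times\bfE$, and each $P^{s,x}$ is the law of a weak solution of (\ref{e:sde}) on $[s,T]$.
\end{assumption}

The hypothesis of Theorem \ref{t:main} is then met if $b=0$. It is also met if $\int_0^T(a^p+|b|^p)(t,X_t)dt<\infty$ a.s. for some $p>1$, since $A$ and $\qv M$, and hence $M$, are then H\"older continuous. For uniqueness we will use the following conditions on the \emph{unconditioned} equation.
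\begin{itemize}
\item[(W)] For every $(s,x)$, $P^{s,x}$ is the only law of an $\bfE$-valued solution of (\ref{e:sde}) starting from $x$ at time $s$.
\item[(YW)] For every compact $K\subset\bfE$ there is an increasing $\varrho:(0,\infty)\to(0,\infty)$ with $\int_{0+}dr/\varrho(r)=\infty$ such that $|\sigma(t,x)-\sigma(t,y)|^2\le\varrho(|x-y|)$ for all $t$ and all distinct $x,y\in K$.
\end{itemize}
In a solution of (\ref{e:bridge}) on a closed interval we require $|b|+a+a|\beta|$ to be integrable along the path.

\begin{definition}
A solution of (\ref{e:bridge}) on $[s,t]$ is \emph{admissible} if, almost surely, $[s,t)$ is a finite union of intervals $[t_i,t_{i+1})$ on each of which $r\mapsto(a\beta^2)(r,X_r)$ is locally integrable.
\end{definition}

Several intervals are allowed because the endpoint of a degenerate diffusion may be decided before $T$.

Let $\cI_n$ be the partition of $\bbR$ into the intervals $(i2^{-n},(i+1)2^{-n}]\subset(-n,n]$ and two half-lines, and let $I_n(z)$ be the cell containing $z$. Define
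\begin{equation}\label{e:beta}
\beta^z(t,x)=\lim_{n\to\infty}\frac{\partial_xP_{t,T}(x,I_n(z))}{P_{t,T}(x,I_n(z))}.
\end{equation}
Here and below $\partial_xu(x)=\lim_k k(u(x+1/k)-u(x))$, and derivatives, quotients and their limits are set to $0$ where they are undefined or infinite. Observe that $\beta^z$ does not depend on $x_0$.

\begin{theorem}\label{t:sde}
Let Assumption \ref{a:S} and the hypothesis of Theorem \ref{t:main} hold. Then for $\mu$-a.e. $z$ the following are true.
\begin{enumerate}
\item $P^z$ is the law of an admissible weak solution on $[0,T]$ of (\ref{e:bridge}) with $\beta=\beta^z$ and $X_0=x_0$, and $P^z(X_T=z)=1$.
\item Under (W), every admissible solution starting from $x_0$ has law $P^z$.
\item Under (W) and (YW), admissible solutions are pathwise unique and strong. Thus the bridge can be constructed, in an adapted way, from any given Brownian motion.
\end{enumerate}
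\end{theorem}

As emphasised in \cite{CD}, a statement for almost every $z$ does not deliver the strong Markov property of the bridge, because the exceptional set depends on the starting point. A condition on supports is enough to deal with every interior endpoint.

\begin{theorem}\label{t:all}
Let parts (1) and (2) of Assumption \ref{a:M} hold, and suppose that $P_{t,T}(x,\cdot)$ has support $\bfE$ for all $t<T$ and $x\in\bfE$. Fix any $x_0\in\bfE$ and $z\in\mathrm{int}(\bfE)$. Then
\[
h^z(t,x)=\lim_{\eps\downarrow0}\frac{P_{t,T}(x,[z,z+\eps])}{P_{0,T}(x_0,[z,z+\eps])}
\]
exists in $(0,\infty)$ for all $t<T$ and $x\in\bfE$. There is a strong Markov family $(Q^{s,x})_{s<T,\,x\in\bfE}$ on $\Omega$ such that
\begin{equation}\label{e:Q}
\frac{dQ^{s,x}}{dP^{s,x}}\Big|_{\cB_t}=\frac{h^z(t,X_t)}{h^z(s,x)}\quad(s\le t<T),\qquad Q^{s,x}(X_T=z)=1 .
\end{equation}
Under Assumption \ref{a:S}, $Q^{s,x}$ is on every $[s,t]$, $t<T$, the law of an admissible solution of (\ref{e:bridge}) with $\beta=\partial_xh^z/h^z$. Such solutions are unique in law under (W). They are pathwise unique and strong if (YW) holds as well.
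\end{theorem}

Absolute integrability of the drift at $T$ is not asserted in Theorem \ref{t:all}; we prove it only for almost every endpoint.

\begin{example}
Let $b$ and $\sigma$ be bounded and Borel, with $b$ Lipschitz and $\sigma$ H\"older continuous of order $1/2$ in $x$, uniformly in $t$. Then (W) and (YW) hold by \cite{YW}, and all parts of Theorem \ref{t:sde} apply. Take, for instance, $T=1$, $b=0$ and $\sigma^2(t,x)=(1-t-x^2)^+$. The process freezes when it reaches the parabola $t=1-x^2$. For $t>0$ the measures $P_{t,1}(x,\cdot)$ include a continuum of Dirac masses, so there is no transition density with respect to any $\sigma$-finite measure.
\end{example}

\begin{example}
Let $a$, $1/a$ and $b$ be bounded and Borel on $[0,T]\times\bbR$. Then (W) holds (Exercise 7.3.3 in \cite{SV}) and the transition probabilities have full support. Hence, Theorems \ref{t:sde} and \ref{t:all} give weak existence and uniqueness. The transition probabilities can be singular with respect to the Lebesgue measure even when $a$ is continuous \cite{FK}.
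\end{example}

\section{Order and information}

Assumption \ref{a:M} is in force in this section and the next. For subsets of $\bbR$ we write $I<J$ if every point of $I$ is smaller than every point of $J$. We begin by recalling the argument of \cite{KM}.

\begin{lemma}\label{l:tp}
If $s\le t$, $x<x'$, and $I<J$ are Borel sets, then
\[
P_{s,t}(x,J)P_{s,t}(x',I)\le P_{s,t}(x,I)P_{s,t}(x',J).
\]
In particular, $P_{s,t}g$ is increasing whenever $g$ is bounded and increasing.
\end{lemma}

\begin{proof}
Let $X$ and $X'$ be independent with laws $P^{s,x}$ and $P^{s,x'}$, and let $\tau$ be their first meeting time. When one path is fixed, $\tau$ is a stopping time of the other. Applying the strong Markov property to each in turn, we see that the probability of $[X_t\in J,X'_t\in I,\tau\le t]$ equals
\[
E\big[P_{\tau,t}(X_\tau,J)P_{\tau,t}(X_\tau,I)\chf_{[\tau\le t]}\big],
\]
which is symmetric in $I$ and $J$. By continuity, $X_t\in J$ and $X'_t\in I$ force $\tau\le t$, and the inequality follows. For the last claim take $I$ and $J$ to be complementary half-lines.
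\end{proof}

Put $\xi=X_T$ and $\pi_t=P_{t,T}(X_t,\cdot)$. For a bounded Borel $g$ let $N^g$ be the c\`adl\`ag martingale $E[g(\xi)|\cF_t]$. For all but countably many $t$ we have $N^g_t=N^g_{t-}$ a.s., and then $N^g_t=E[g(\xi)|\cB_t]$. Using the indicators of rational half-lines, we find a set $\bfT\subset(0,T]$ that contains $T$, has countable complement, and satisfies
\begin{equation}\label{e:pi}
P(\xi\in\cdot\,|\cF_t)=\pi_t\quad\mbox{a.s.},\qquad t\in\bfT .
\end{equation}
We fix a countable dense subset $\bfT_0$ of $\bfT$.

Let $m$ be the measure $d\qv M_t\,dP$ on $(0,T]\times\Omega$. The Kunita--Watanabe decomposition provides a predictable $G^g$ with
\[
d\qv{N^g,M}=G^g\,d\qv M,\qquad (G^g)^2d\qv M\le d\qv{(N^g)^c},
\]
where $(N^g)^c$ is the continuous martingale part. The map $g\mapsto G^g$ is a linear contraction from $L^2(\mu)$ to $L^2(m)$. We write $N^I$ and $G^I$ when $g=\chf_I$. Since a non-negative martingale is absorbed at $0$, $G^I=0$ $m$-a.e. on $[N^I_-=0]$.

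\begin{lemma}\label{l:mono}
If $I<J$, then $N^J_-G^I\le N^I_-G^J$, $m$-a.e.
\end{lemma}

\begin{proof}
Let $f=\arctan$ and $Y=f(X)$. For $s<t$ with $t\in\bfT$ put
\[
\Delta_{s,t}=N^I_sN^J_t-N^J_sN^I_t=N^I_s(N^J_t-N^J_s)-N^J_s(N^I_t-N^I_s).
\]
Write $p_I=P_{t,T}(\cdot,I)$ and let $\lambda$ be the conditional law of $X_t$ given $\cF_s$. Since $E[\Delta_{s,t}|\cF_s]=0$, (\ref{e:pi}) shows that $E[\Delta_{s,t}(Y_t-Y_s)|\cF_s]$ equals
\[
\frac12\iint\{p_I(x)p_J(x')-p_J(x)p_I(x')\}\{f(x')-f(x)\}\lambda(dx)\lambda(dx'),
\]
which is non-negative by Lemma \ref{l:tp}.

Let $\nu$ be a stopping time at which $\qv M$ and the variation of $A$ are bounded, and let $F\in\cF_s$. For $s=t_0<\dots<t_n=t$ with $t_1,\dots,t_n\in\bfT$ we obtain
\[
E\Big[\chf_F\sum_i\chf_{[t_i<\nu]}\Delta_{t_i,t_{i+1}}(Y_{t_{i+1}}-Y_{t_i})\Big]\ge0 .
\]
Replacing $Y$ by the stopped process $Y^\nu$ alters at most one term, by an amount that tends to $0$ boundedly with the mesh. The new sums are bounded in $L^2$ by the inequalities of Cauchy--Schwarz and Burkholder. They converge in probability to
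\[
\int_s^t\chf_{[r\le\nu]}(N^I_{r-}G^J_r-N^J_{r-}G^I_r)f'(X_r)\,d\qv M_r .
\]
Hence, the integrand has a non-negative $m$-integral over each of the sets $(s,t]\times F$. Finite disjoint unions of these sets form an algebra generating the predictable $\sigma$-field, which proves the claim on $(0,\nu]$. Such $\nu$ exhaust $[0,T]$.
\end{proof}

Define, as an increasing limit in $[0,\infty]$,
\[
\kappa=\lim_{n\to\infty}\sum_{I\in\cI_n}|G^I| .
\]
Approximation in $L^2(\mu)$ by step functions yields, for every bounded Borel $g$,
\begin{equation}\label{e:upper}
|G^g|\le\kappa\sup|g|,\qquad m\mbox{-a.e.}
\end{equation}
The order structure gives a converse for the functions $g=\chf_{(y,\infty)}+c\chf_{\{y\}}$, $c\in[0,1]$, which we call \emph{cuts}. We use the convention $0\cdot\infty=0$.

\begin{lemma}\label{l:cut}
If $g$ is a cut, $G^g\ge\frac12\kappa\min(N^g_-,1-N^g_-)$, $m$-a.e.
\end{lemma}

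\begin{proof}
Refine $\cI_n$ to a partition into intervals $J_1>\dots>J_l$, one of which is $\{y\}$. Consider the polygonal line that starts at the origin and has successive increments $(N^{J_i}_-,G^{J_i})$. It ends at $(1,0)$ and has no vertical segment. By Lemma \ref{l:mono} its slopes decrease. It is therefore the graph of a concave function $\Gamma$ on $[0,1]$, and
\[
\max\Gamma=\frac12\sum_i|G^{J_i}|\ge\frac12\sum_{I\in\cI_n}|G^I|,\qquad G^g=\Gamma(N^g_-).
\]
Concavity gives $\Gamma(u)\ge\min(u,1-u)\max\Gamma$. Now let $n\to\infty$.
\end{proof}

The next step is a computation familiar from the theory of Hellinger processes (Chapter IV of \cite{JS}). Let $\phi(u)=\sqrt{u(1-u)}$.

\begin{lemma}\label{l:exp}
If $g$ is a cut and $\nu\le\tau\le T$ are stopping times,
\[
E\Big[\phi(N^g_\tau)\exp\Big(\frac1{32}\int_\nu^\tau\kappa^2d\qv M\Big)\Big|\cF_\nu\Big]\le\frac12 .
\]
\end{lemma}

\begin{proof}
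Write $N=N^g$. We have $\phi''=-1/(4\phi^3)$ and, by Lemma \ref{l:cut}, $d\qv{N^c}\ge\frac14\kappa^2\phi(N_-)^4d\qv M$. Thus,
\[
\tfrac12\phi''(N_-)\,d\qv{N^c}\le-\tfrac1{32}\phi(N_-)\kappa^2d\qv M\quad\mbox{on }[0<N_-<1].
\]
The jump corrections in It\^o's formula are non-positive by concavity. Hence, $\phi(N_t)\exp(\frac1{32}\int_\nu^t(\kappa\wedge n)^2d\qv M)$, $t\ge\nu$, stopped when $N$ leaves $(\eps,1-\eps)$, is a non-negative supermartingale. Its initial value is at most $1/2$. On $[0<N_\tau<1]$ the martingale $N$ is bounded away from $0$ and $1$ on $[0,\tau]$, so we may let $\eps\to0$ by Fatou's lemma. Finally, let $n\to\infty$.
\end{proof}

Applying the lemma to rational half-lines we find that, a.s., for every $s\in\bfT_0$,
\begin{equation}\label{e:dirac}
\int_0^s\kappa^2d\qv M<\infty\quad\mbox{unless $\pi_s$ is a Dirac mass.}
\end{equation}
If $\pi_s$ is a Dirac mass, every $N^I$ is constant after $s$, and so $\kappa=0$ $m$-a.e. after $s$. Consequently, for any stopping time $\nu\le T$, the map $t\mapsto\int_\nu^t\kappa^2d\qv M$ cannot be finite at some time and infinite immediately afterwards. It is thus continuous with values in $[0,\infty]$. Define
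\begin{equation}\label{e:tau}
\tau_k=T\wedge\inf\Big\{t\ge\nu:\int_\nu^t\kappa^2d\qv M\ge k\Big\},\qquad k\ge0 .
\end{equation}
The integral up to $\tau_k$ is at most $k$, and it equals $k$ on $[\tau_k<T]$. The following is the prediction estimate announced in the Introduction.

\begin{proposition}\label{p:pred}
Let $t\in\bfT$, $x\in\bbR$ and $\Pi=P(X_t\le x|\cF_{\tau_k})$. Then
\[
E[\Pi(1-\Pi)|\cF_\nu]\le e^{-k/32}.
\]
\end{proposition}

\begin{proof}
We may assume $x\in\bfE$. Choose a cut $g$, placed at a median of $P_{t,T}(x,\cdot)$, such that $P_{t,T}g(x)=1/2$. By (\ref{e:pi}) and Lemma \ref{l:tp}, $N^g_t\le1/2$ on $[X_t\le x]$ and $N^g_t\ge1/2$ on $[X_t>x]$. Therefore, on $[\tau_k<t]$,
\[
N^g_{\tau_k}\ge\tfrac12(1-\Pi),\qquad 1-N^g_{\tau_k}\ge\tfrac12\Pi .
\]
On $[\tau_k\ge t]$ we have $\Pi\in\{0,1\}$. As $\phi\le1/2$, it follows that $\Pi(1-\Pi)\le2\phi(N^g_{\tau_k})\chf_{[\tau_k<T]}$, and Lemma \ref{l:exp} completes the proof.
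\end{proof}

\begin{remark}\label{r:filt}
We have used only the continuity and the $(\cF_t)$-semimartingale property of $X$, Lemma \ref{l:tp}, and (\ref{e:pi}). It did not matter that $X$ generates the filtration.
\end{remark}

\section{The semimartingale property}

Let $V_t=\int_0^t\kappa\,d\qv M$. We first show that $V_T$ is finite under either hypothesis of Theorem \ref{t:main}.

\begin{proposition}\label{p:lm}
If $X$ is a local martingale, then $V_T<\infty$ a.s. and $EV_T\le520\,E\sup_t|X_t-x_0|$.
\end{proposition}

\begin{proof}
We may take $x_0=0$. For $R>0$ let $\rho=\rho_R=T\wedge\inf\{t:|X_t|\ge R\}$ and
\[
\tilde X_t=X_{t\wedge\rho}+(t-\rho)^+\,\mathrm{sgn}\,X_\rho .
\]
The same rule, namely to follow $X$ inside $(-R,R)$ and to move outwards at unit speed elsewhere, can be applied from any starting point. It defines a continuous strong Markov family on an interval, and $\tilde X$ is Markov with respect to $(\cB_t)$ with the corresponding transition function. By Remark \ref{r:filt} the results of Section 3 apply to $\tilde X$, whose martingale part is $X^\rho$. We mark the associated objects with a tilde.

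The pair $(\rho,X_\rho)$ is a Borel function of $\tilde X_T$. Hence, if $|g|\le1$, then $E[g(\xi)|\cB_\rho]=P_{\rho,T}g(X_\rho)=\tilde g(\tilde X_T)$ for some $\tilde g$ with $|\tilde g|\le1$. The martingales $N^g$ and $\tilde N^{\tilde g}$ agree on $[0,\rho)$. Thus, $G^g\le\tilde\kappa$ there by (\ref{e:upper}). Letting $g$ range over the $\pm1$-valued step functions of the partitions $\cI_n$, we obtain $\kappa\le\tilde\kappa$ on $(0,\rho]$, $m$-a.e.

Let $\nu\le\rho$ be a stopping time and define $\tau_k$ by (\ref{e:tau}) for $\tilde X$. As $X_\rho$ is the truncation of $\tilde X_T$ to $[-R,R]$,
\[
\mathrm{Var}(X_\rho|\cF_{\tau_k})\le2R\int_{-R}^R\Pi_x(1-\Pi_x)\,dx,\qquad \Pi_x=P(\tilde X_T\le x|\cF_{\tau_k}).
\]
Indeed, if $\eta,\eta'\in[-R,R]$ are independent with distribution function $F$, then $\frac12E(\eta-\eta')^2\le RE|\eta-\eta'|=2R\int F(1-F)dx$. Proposition \ref{p:pred} now gives
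\[
E[\qv X_\rho-\qv X_{\rho\wedge\tau_k}|\cF_\nu]\le4R^2e^{-k/32}.
\]
In particular, $\qv{X^\rho}$ is constant after $\lim_k\tau_k$. The Cauchy--Schwarz inequality on each $(\tau_k,\tau_{k+1}]$ yields
\[
E\Big[\int_\nu^\rho\kappa\,d\qv X\Big|\cF_\nu\Big]\le2R\sum_{k\ge0}e^{-k/64}\le130R .
\]
Taking $\nu=0$ shows that $V_T<\infty$ a.s. and $EV_{\rho_R}\to0$ as $R\to0$. Taking $R=2^{j+1}$ and $\nu=\rho_{2^j}$, and summing over $j\in\mathbb Z$, we arrive at
\[
EV_T\le130\sum_j2^{j+1}P\big(\sup_t|X_t|\ge2^j\big)\le520\,E\sup_t|X_t| .\qedhere
\]
\end{proof}

\begin{proposition}\label{p:mod}
If (\ref{e:mod}) holds with $\gamma>1$, then $V_T<\infty$ a.s.
\end{proposition}

\begin{proof}
Take $\nu=0$ in (\ref{e:tau}), fix $\gamma'\in(1,\gamma)$, and let $Y=\arctan X$. Since $Y_t=\frac\pi2-\int\chf_{[X_t\le x]}(1+x^2)^{-1}dx$, Proposition \ref{p:pred} implies
\[
E\big|Y_t-E[Y_t|\cF_{\tau_k}]\big|\le2\pi e^{-k/32},\qquad t\in\bfT .
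\]
For $k=2^j$ choose $0=t_0<\dots<t_n=T$ with $t_1,\dots,t_n\in\bfT$, mesh at most $e^{-k/128}$, and $n=O(e^{k/128})$. Put
\[
\hat Y_i=E[Y_{t_i}|\cF_{\tau_k}],\qquad S_k=\sum_{i=1}^n|Y_{t_i}-\hat Y_i| .
\]
Then $ES_k=O(e^{-3k/128})$, so $S_k\le e^{-k/128}$ for all large $j$, a.s.

Define a bounded predictable process by
\[
H^k_t=(Y_t-\hat Y_i)\chf_{[t>\tau_k]},\qquad t\in(t_{i-1},t_i].
\]
By (\ref{e:mod}), $\sup_t|H^k_t|\le k^{-\gamma'}$ for all large $j$, a.s. We apply It\^o's formula to $(Y-\hat Y_i)^2$ on each non-empty interval $(t_{i-1}\vee\tau_k,t_i]$, discard the initial values, and sum over $i$. This gives
\begin{equation}\label{e:ito}
\qv Y_T-\qv Y_{\tau_k}\le S_k^2-2\int_0^TH^k\,dY .
\end{equation}

Let $\bar H^k$ be $H^k$ truncated at $\pm k^{-\gamma'}$. By the local character of the stochastic integral, it may replace $H^k$ in (\ref{e:ito}) for large $j$. Its integral against the finite variation part of $Y$ is $O(k^{-\gamma'})$. For the martingale part $M^Y$, Chebyshev's inequality gives, for each $R$,
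\[
P\Big(\Big|\int_0^T\bar H^k\,dM^Y\Big|>jk^{-\gamma'},\ \qv Y_T<R\Big)\le\frac R{j^2}.
\]
Since $d\qv M=(1+X^2)^2d\qv Y$, the Borel--Cantelli lemma yields
\[
\qv M_T-\qv M_{\tau_{2^j}}=O(j2^{-j\gamma'}),\qquad\mbox{a.s.}
\]
In particular, $\qv M$ is constant after $\lim_k\tau_k$. Therefore, by the Cauchy--Schwarz inequality,
\[
V_T\le\qv M_T^{1/2}+\sum_{j\ge0}2^{j/2}\big(\qv M_T-\qv M_{\tau_{2^j}}\big)^{1/2},
\]
which is finite because $\gamma'>1$.
\end{proof}

To exclude a singular drift we need to know that $\xi$ does not sit at an edge of its conditional law.

\begin{lemma}\label{l:edge}
Let $s\in\bfT$. Almost surely, if $\mu(\{\xi\})=0$ and $\pi_s$ is not a Dirac mass, then $\pi_s$ charges both $(-\infty,\xi)$ and $(\xi,\infty)$.
\end{lemma}

\begin{proof}
For rational $y$ let $C_y$ be the set of $z>y$ such that, for some $x$, the measure $P_{s,T}(x,\cdot)$ charges $\{z\}$ and $(-\infty,y]$ but not $(z,\infty)$. Suppose that $z<z'$ belong to $C_y$, with corresponding points $x$ and $x'$. Monotonicity forces $x<x'$. Lemma \ref{l:tp} with $I=(-\infty,y]$ and $J=\{z\}$ then shows that $z$ is an atom of $P_{s,T}(x',\cdot)$. Thus, $C_y\cap(-\infty,z')$ is countable for each $z'\in C_y$, and so $C_y$ is countable.

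By (\ref{e:pi}), $\pi_s([\xi,\infty))>0$ a.s. Hence, if $\pi_s((\xi,\infty))=0$ and $\pi_s$ is not a Dirac mass, $\xi$ belongs to the deterministic countable set $\bigcup_yC_y$. Up to a null set it is then an atom of $\mu$. The other side is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By the two propositions $V$ is finite and continuous. Let $\nu$ be an $(\cF_t)$-stopping time such that $V_\nu+\qv M_\nu$ is bounded. We work on $(0,\nu]$, where $m$ is finite. Let $\cP_n$ be generated by the $(\cF_t)$-predictable sets and $I_n(\xi)$. These $\sigma$-fields increase and generate the $(\cG_t)$-predictable one. Put
\[
\beta^{(n)}=\sum_{I\in\cI_n}\chf_I(\xi)\,G^I/N^I_- .
\]
A bounded $\cP_n$-measurable process has the form $H=\sum_I\chf_I(\xi)H^I$ with bounded $(\cF_t)$-predictable $H^I$. If the $H^I$ are elementary, then
\begin{equation}\label{e:dual}
E\int_0^\nu H\,dM=\sum_IE\int_0^\nu H^IG^I\,d\qv M=E\int_0^\nu H\beta^{(n)}d\qv M ,
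\end{equation}
since $N^I_-$ is the predictable projection of $\chf_I(\xi)$. Moreover, $E\int_0^\nu|\beta^{(n)}|\,d\qv M\le EV_\nu$.

Letting $n\to\infty$, we see that $M^\nu$ has mean variation at most $EV_\nu$ in the filtration $(\cF_t\vee\sigma(\xi))$. By its continuity in $L^1$ the same is true in $(\cG_t)$. Thus, $M^\nu$ is a continuous $(\cG_t)$-quasimartingale with bounded quadratic variation. By Rao's theorem (Chapter III of \cite{Protter}) it is the sum of a martingale and a continuous process $D$ of integrable variation. Identity (\ref{e:dual}) says that $\beta^{(n)}$ is the density of $dD\,dP$ with respect to $m$ on $\cP_n$. By martingale convergence, $\beta^{(n)}$ converges $m$-a.e. to the density $\beta$ of the absolutely continuous part of $dD\,dP$.

We claim that there is no singular part. Consider the following three countable families of $(\cG_t)$-predictable sets.
\begin{itemize}
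\item[a)] The sets $[\xi=z]$, where $z$ is an atom of $\mu$. Girsanov's theorem for $P(\cdot|\xi=z)\ll P$ gives $dD=(G^{\{z\}}/N^{\{z\}}_-)\,d\qv M$ on such a set.
\item[b)] The sets $[\xi\in J,\ N^{J_-}_-\ge1/i,\ N^{J_+}_-\ge1/i]$, where $i,l\ge1$, $J\in\cI_l$, and $J_-<J<J_+$ partition $\bbR$. Such a set belongs to $\cP_l$. By Lemma \ref{l:mono} and (\ref{e:upper}), $|\beta^{(n)}|\le i\kappa$ on it for $n\ge l$. Hence, $\beta^{(n)}$ converges in $L^1(m)$ there, and the set carries no singular part.
\item[c)] The sets $(s,T]\times[\pi_s\mbox{ is a Dirac mass}]$ with $s\in\bfT_0$. Here $\beta^{(n)}=0$ for all $n$, so $dD=0$.
\end{itemize}
Let $\zeta=T\wedge\inf\{s\in\bfT_0:\pi_s\mbox{ is a Dirac mass}\}$. Times after $\zeta$ are covered by c). Suppose that $\mu(\{\xi\})=0$, $s\in\bfT_0$ and $s<\zeta$. By Lemma \ref{l:edge}, $N_s^{J_-}$ and $N^{J_+}_s$ are positive for $J=I_l(\xi)$ and large $l$. These martingales are then bounded away from $0$ on $[0,s]$, so $(0,s]$ lies in a single set of type b). Only the graph of $\zeta$ is left uncovered, and the continuous process $D$ does not charge it. This proves the claim.

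Since $\beta=\lim_n\beta^{(n)}$ does not depend on $\nu$, we have obtained the decomposition in $(\cG_t)$. Fatou's lemma gives $E\int_0^T|\beta|\,d\qv M\le EV_T$, and (\ref{e:davis}) follows from Proposition \ref{p:lm}.

Finally, choose versions of $M$, $\qv M$ and the $G^I/N^I_-$ that are $(\cB_t)$-predictable. Let $L^k$ be $M-\int\beta\,d\qv M$ stopped when its modulus reaches $k$. Then $E[\chf_F(L^k_t-L^k_s)|\xi]=0$ for $s<t$ and $F\in\cB_s$. Countably many of these identities determine the martingale property, so it holds under $P^z$ for $\mu$-a.e. $z$.
\end{proof}

\begin{remark}\label{r:adm}
The proof also shows that, a.s., $\beta^2$ is locally $d\qv M$-integrable on each of $[0,\zeta)$ and $[\zeta,T)$. In case a) this holds because $G^{\{z\}}\in L^2(m)$ and $\inf_tN^{\{z\}}_t>0$ on $[\xi=z]$. Otherwise, it follows from b) and (\ref{e:dirac}) before $\zeta$, and from c) afterwards.
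\end{remark}

\section{The bridge equation}

\begin{proof}[Proof of Theorem \ref{t:sde}]
For an interval $I$, the map $x\mapsto P_{t,T}(x,I)$ is a difference of two increasing functions by Lemma \ref{l:tp}. It is thus differentiable almost everywhere, and Lemma \ref{l:ident} gives $G^I_t=\partial_xP_{t,T}(X_t,I)$, $m$-a.e. Since $m\ll dt\,dP$, we also have $N^I_{t-}=P_{t,T}(X_t,I)$, $m$-a.e. Therefore, the process of Theorem \ref{t:main} satisfies $\beta_t=\beta^{\xi}(t,X_t)$, $m$-a.e., where $\beta^z$ is given by (\ref{e:beta}).

It follows that, for $\mu$-a.e. $z$, the process
\[
X_t-\int_0^t(b+a\beta^z)(s,X_s)\,ds,\qquad t\in[0,T],
\]
is a $P^z$-local martingale with quadratic variation $\int_0^ta(s,X_s)ds$. The usual representation on an extension of the probability space gives a weak solution of (\ref{e:bridge}). It is admissible by Remark \ref{r:adm}, and $P^z(X_T=z)=1$ for $\mu$-a.e. $z$ by the definition of $P^z$. Parts (2) and (3) follow from Lemma \ref{l:uniq}.
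\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Choose $\eps_0>0$ with $z+\eps_0\in\mathrm{int}(\bfE)$. Put $K_\eps=[z,z+\eps]$ for $\eps\le\eps_0$, $L=(-\infty,z)$ and $U=(z+\eps_0,\infty)$. Fix $t<T$ and write $p_I=P_{t,T}(\cdot,I)$.

For $x<x'$ let $r(I)=p_I(x')/p_I(x)$. By Lemma \ref{l:tp}, $r(I)\le r(J)$ for intervals $I<J$ of positive mass. If $\eps'<\eps$, then $r(K_\eps)$ is a weighted mean of $r(K_{\eps'})$ and $r(K_\eps\setminus K_{\eps'})$. Hence,
\[
0<r(L)\le r(K_{\eps'})\le r(K_\eps)\le r(U)<\infty .
\]
Thus, $p_{K_\eps}(x)/p_{K_\eps}(x_0)$ has a positive limit for each $x$. It is bounded, uniformly in $x$ and $\eps$, by $\max\{1/p_L(x_0),1/p_U(x_0)\}$. Integrating against $P_{0,t}(x_0,dx)$, we find that $P_{0,T}(x_0,K_\eps)/p_{K_\eps}(x_0)$ also has a positive finite limit.

Therefore, $h=h^z$ is well defined, and for fixed $t$ the convergence is bounded in $x$. We may then pass to the limit in the Chapman--Kolmogorov equations to get $h(s,\cdot)=P_{s,t}h(t,\cdot)$. Moreover, if $J\subset\bfE$ is a non-degenerate compact interval, $p_J/h(t,\cdot)$ is increasing when $J>\{z\}$ and decreasing when $J<\{z\}$.

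The densities in (\ref{e:Q}) are consistent and define a measure $Q=Q^{s,x}$ on $C([0,T),\bfE)$ (Theorem 1.3.5 in \cite{SV}). We must show that $X_t\to z$. Let $J>\{z\}$ be as above. For $s\le u<t<T$ the transition kernels of $Q$ and of $Q_J=P^{s,x}(\cdot|X_T\in J)$ are, up to normalisation,
\[
q(y,dw)\propto h(t,w)P_{u,t}(y,dw),\qquad q_J(y,dw)\propto p_J(w)P_{u,t}(y,dw).
\]
For $y\le y'$ we have $q(y,\cdot)\le q(y',\cdot)\le q_J(y',\cdot)$ in the stochastic order. The first inequality follows from Lemma \ref{l:tp}, extended by linearity to the functions $h\chf_{(-\infty,c]}$ and $h\chf_{(c,\infty)}$. The second holds since $p_J/h$ is increasing. Thus, along any finite set of times the two chains can be coupled so that the first stays below the second. By the continuity of paths,
\[
Q\Big(\sup_{u\le t<T}X_t>c\Big)\le Q_J\Big(\sup_{u\le t\le T}X_t>c\Big).
\]
If $c>\max J$, the right side tends to $0$ as $u\uparrow T$. Letting $J$ approach $z$ gives $\limsup_{t\uparrow T}X_t\le z$, $Q$-a.s. The lower bound is symmetric. So $Q^{s,x}$ may be regarded as a measure on $\Omega$ satisfying (\ref{e:Q}). Being an $h$-transform of a strong Markov family, $(Q^{s,x})$ is strong Markov.

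Now let Assumption \ref{a:S} hold. The function $h(t,\cdot)$ is the product of the monotone functions $p_L$ and $h(t,\cdot)/p_L$, so it is differentiable almost everywhere. Fix $t_1<T$ and let $N$ be the c\`adl\`ag $P^{s,x}$-martingale closed by $h(t_1,X_{t_1})$. It is bounded, its paths are bounded away from $0$, and $N_t=h(t,X_t)$ a.s. for a.e. $t\in[s,t_1]$. Lemma \ref{l:ident} and Girsanov's theorem give (\ref{e:bridge}) on $[s,t_1]$, with $\beta=\partial_xh/h$ and $\int_s^{t_1}a\beta^2dt<\infty$. The remaining assertions follow from Lemma \ref{l:uniq}.
\end{proof}

\section{Counterexamples}

Both examples use the following property of a semimartingale: the integrals of elementary predictable processes bounded by $1$ form a set that is bounded in probability.

\begin{proof}[Proof of Theorem \ref{t:sharp}(1)]
The process will play a sequence of double-or-nothing games. Different histories will play at different times, in an order that keeps them from meeting.

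\emph{The coins.} Let $\Phi$ be the standard normal distribution function and $W_u=2\Phi(B_u/\sqrt{1-u})-1$ for $u\in[0,1)$, with $W_1=\mathrm{sgn}\,B_1$. This is a continuous martingale. With $\pm1$ absorbing, its dynamics define a strong Markov family on $[-1,1]$.

The function $(r,x)\mapsto\Phi(x/r)$, $r\ge0$, is Lipschitz with constant $O(1/d)$ outside the disc of radius $d$. If $H$ is the $\frac13$-H\"older constant of $B$ on $[0,1]$, the curve $(\sqrt{1-u},B_u)$ stays at distance at least $\min\{|B_1|/2,(|B_1|/2H)^{3/2}\}$ from the origin. Hence, $\log^+$ of the $\frac13$-H\"older constant of $W$ is integrable. Let $W^k$, $k\ge1$, be independent copies of $W$ and put $e_k=W^k_1$. Almost surely, the H\"older constant of $W^k$ is at most $\exp(k)$ for large $k$.

\emph{The game.} A \emph{sweep} of order $l\ge2$ consists of $2^l+1$ rounds, during which a level $y$ goes from $0$ to $1$. Each round is a push followed by a toss of the next unused coin $e_k$. In the first $2^l$ rounds the rules are as follows. If $y=0$, it is pushed to $2^{-l}$; otherwise the push is void. The stake is then $y$ if $y<1$ and $0$ if $y=1$, and the toss adds $e_k$ times the stake to the level. In the last round $y$ is pushed to $1$ and the stake is $0$. The pushes add up to at most $2$.

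Let $\Sigma\le2^l$ be the sum of the stakes. A run of $l$ wins occurs among $2^l$ tosses with probability at most $2^{-l}+(2^l-l)2^{-l-1}\le1/2$. For $l<n\le2^l$ and $0\le i<l$, the stake in round $n$ is $2^{i-l}$ if no such run has occurred before round $n-i-1$, that round is lost, and the next $i$ are won. This has probability at least $2^{-i-2}$. Therefore,
\begin{equation}\label{e:stakes}
E\Sigma\ge(2^l-l)\,l\,2^{-l-2}\ge l/8 .
\end{equation}

For $j\ge4$ let $l_j=\lceil\log_2(j\log^2j)\rceil$, so that $2\le l_j\le j$. \emph{Stage} $j$ consists of $2^{j-l_j}$ sweeps of order $l_j$, each lasting a time $\eta=2^{-j}$. The stages follow one another, and their total duration is $T=\sum_j2^{-l_j}<\infty$. Any other horizon is obtained by a linear change of time. At most $2^{j+2}$ rounds are played by the end of stage $j$.

\emph{The schedule.} Consider a sweep of order $l$ that occupies $[t_0,t_0+\eta]$ and begins after $k_0$ rounds. Divide this interval into equal slots, one for each word $v\in\{-1,1\}^k$ with $k_0\le k\le k_0+2^l$. A word comes before its extensions. Of two words neither of which extends the other, the lexicographically larger comes first.

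Round $k+1$ is played in the slot of the history $(e_1,\dots,e_k)$. The push is made at constant speed in the first half of the slot. In the second half $W^{k+1}$ is run, after a linear change of time, and the level moves by the stake times $W^{k+1}$. At all other times the path rests. Let $w^k_t$ be the current value of the $k$-th coin, which is $0$ before its toss and $e_k$ afterwards. Define
\[
X_t=t_0+\eta y_t+Z_t,\qquad Z_t=\sum_k3^{-k}w^k_t,\qquad X_T=T+\sum_k3^{-k}e_k .
\]
This is a continuous process. It is the sum of a bounded martingale and an increasing process bounded by $2T$.

\emph{The strong Markov property.} During the slot of $v$ there are finitely many possible histories, none of which extends another. We claim that their levels increase with the lexicographic order. Those larger than $v$ have finished the sweep and are at level $1$. Each smaller one either has not begun the sweep, and is at level $0$, or has the form $(u,-1)$, where $(u,1)$ is an initial segment of $v$. In the latter case its level is $0$, unless $u$ was already at level $1$. But then every extension of $u$ is at level $1$, and this includes $v$ and all the histories between $(u,-1)$ and $v$. The claim follows, since the level of $v$ stays in $[0,1]$.

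The possible values of $Z$ increase strictly with the same order, because $2\cdot3^{-i}>2\sum_{k>i}3^{-k}$. Consequently, the closed interval that the history $v$ can visit during its slot contains the position of no other history.

We can now specify the motion from every point of $\bbR$. In the first half of a slot, a point rests until it is met by the trajectory of the push, and follows that trajectory afterwards. In the second half, points of the interval spanned by the toss move as the corresponding affine image of $W$, and other points rest. These are continuous strong Markov families, and so is their concatenation. A path either rests forever or eventually follows the game, so it converges at $T$. By the previous paragraph the process started from $(0,0)$ is $X$. Thus, Assumption \ref{a:M} holds.

\emph{The modulus.} Slots in the stages up to $J$ have length at least $2^{-J}2^{-2^{J+2}}$. Hence, for an a.s. finite $C$ independent of $J$, the $\frac13$-H\"older constant of $X$ over these stages is at most $\exp(C2^J)$. After stage $J$ we have $|X_t-t-Z_T|\le C2^{-J}$. Therefore,
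\[
\sup_{|t-s|\le\delta}|X_t-X_s|\le\exp(C2^J)\delta^{1/3}+\delta+2C2^{-J}.
\]
The largest $J$ with $C2^J\le|\log\delta|/6$ gives (\ref{e:mod}) with $\gamma=1$.

\emph{The bridges.} The variables $\eta\Sigma$ belonging to different sweeps are independent and bounded by $1$. By (\ref{e:stakes}) their means add up to at least $\frac18\sum_jl_j2^{-l_j}=\infty$, so their sum is infinite a.s. If $[s_k,s'_k]$ is the time interval of the $k$-th toss, it follows that
\[
\sum_{k\le n}e_k(X_{s'_k}-X_{s_k})\to\infty,\qquad\mbox{a.s.}
\]
However, $X_T$ determines all the $e_k$, and with them the times $s_k$ and $s'_k$. For $\mu$-a.e. $z$ these sums are therefore, under $P^z$, integrals of deterministic step functions bounded by $1$. So $X$ is not a $P^z$-semimartingale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}(2)]
The second coordinate will be a clock that loses a tiny amount of time whenever it observes $B$ above a prescribed level. Let $\psi:\bbR\to[0,1]$ be smooth, with $\psi=0$ on $(-\infty,-1]$ and $\psi=1$ on $[1,\infty)$. Let $(O_k,r_k)$ enumerate the pairs formed by an open subinterval of $(0,T)$ with rational ends and a rational number. We take
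\[
f=\frac1{1+g},\qquad g(x,y)=\sum_{k\ge1}c_k\,\psi\Big(\frac{x-r_k}{\delta_k}\Big)\chi_k(y),
\]
where $\chi_k$ is a smooth probability density supported in $[q_k,q_k+\delta_k]$. The Brownian motion is defined on $[0,\infty)$, and the parameters are chosen inductively.

Suppose that the first $k-1$ terms have been chosen. For $w\in\{0,1\}^{k-1}$ put
\[
\theta_w(y)=y+\sum_{j<k}c_jw_j\int_0^y\chi_j(u)\,du .
\]
These functions are strictly increasing, so there is a $q_k\in O_k$ with $\theta_w(q_k)\ne T$ for all $w$. As $\delta_k\downarrow0$ the set
\[
S_k=\bigcup_w\,[\theta_w(q_k),\theta_w(q_k+\delta_k)+\delta_k]
\]
shrinks to a finite set of positive times other than $T$. We can thus choose $\delta_k$ so that $T\notin S_k$ and the event
\[
F_k=[\,|B_t-r_k|>\delta_k\mbox{ for all }t\in S_k\,]
\]
has probability at least $1-\eps2^{-k}$. Next choose $\chi_k$. Finally, choose $c_k>0$ with $c_k\le\delta_k/2$ and, if $k>1$, $c_k\le c_{k-1}/3$, and so small that the $k$-th term of $g$ has $C^k$-norm at most $2^{-k}$. Then $f$ and all its derivatives are bounded, $f\ge1/2$, and $\sum_{j\ge k}c_j\le\delta_k$.

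Let $\theta$ be the inverse of $t\mapsto X^2_t$, so that
\[
\theta(y)=y+\int_0^yg(B_{\theta(u)},u)\,du .
\]
We claim that on $F=\bigcap_kF_k$ the function $\psi((B_{\theta(\cdot)}-r_k)/\delta_k)$ equals a constant $w_k\in\{0,1\}$ on $[q_k,q_k+\delta_k]$. Indeed, if this is so for all $j<k$, then $0\le\theta-\theta_w\le\delta_k$ with $w=(w_1,\dots,w_{k-1})$. Thus, $\theta([q_k,q_k+\delta_k])$ is an interval contained in $S_k$, and $B-r_k$ avoids $[-\delta_k,\delta_k]$ on it. The claim follows by induction.

Since $T\notin S_k$, the same argument shows that, on $F$, the value $X^2_T$ lies in none of the intervals $[q_k,q_k+\delta_k]$. Hence,
\[
T-X^2_T=\sum_{k:\,q_k<X^2_T}c_kw_k\qquad\mbox{on }F .
\]
As $c_k>\sum_{j>k}c_j$, the digits $w_k$ in this sum can be read off one by one from $X^2_T$. They determine $\theta$ on $[0,X^2_T]$, and so $X^2$ on $[0,T]$. They also tell whether $B_{\theta(q_k)}>r_k$ for a set of pairs $(q_k,r_k)$ that is dense in $(0,X^2_T)\times\bbR$. By continuity they determine $B$ on $[0,T]$. This decoding defines the Borel map $\Psi$, and $P(F)\ge1-\eps$.

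It follows that, for a set of endpoints $z=(z^1,z^2)$ of probability at least $1-\eps$, the law of the bridge has an atom at $\Psi(z^2)$, and the first coordinate of this path has infinite variation on every interval. Use the signs of its increments along finer and finer partitions as integrands. The resulting integrals tend to infinity with positive probability, so the bridge is not a semimartingale on any interval. The same argument applies to the reversed process, for which $\Psi(X^2_T)$ is known at time $0$.
\end{proof}

\appendix
\section{Two technical lemmas}

Assumption \ref{a:S} is in force here. The first lemma identifies a covariation without It\^o's formula. Related results for Lipschitz functions are proved in \cite{Lowther}; the functions below need not be continuous.

We will use Krylov's estimate (Section 2.2 of \cite{Krylov}). For a real It\^o process with drift $b_t$ and squared diffusion coefficient $a_t$, it states that
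\begin{equation}\label{e:krylov}
E\int_0^Te^{-\int_0^t(1+a_r+|b_r|)dr}\sqrt{a_t}\,|g(t,X_t)|\,dt\le C\|g\|_{L^2(\bbR^2)}
\end{equation}
for every Borel $g$.

\begin{lemma}\label{l:ident}
Let $u$ be a Borel function such that $u(t,\cdot)$ is differentiable almost everywhere for each $t$. Let $N$ be a bounded c\`adl\`ag martingale on $[s,t_1]$ under some $P^{s,x}$, with $N_t=u(t,X_t)$ a.s. for a.e. $t$. If $M$ is the martingale part of $X$, then $d\qv{N,M}_t=\partial_xu(t,X_t)\,d\qv M_t$.
\end{lemma}

\begin{proof}
Stop $M$ at a time $\nu$ at which $\qv M$ is bounded. Write $a_t=a(t,X_t)\chf_{[t\le\nu]}$ and $d\qv{N,M}_t=G_ta_t\,dt$ with $G$ predictable. Almost every $t$ has the following properties:
\begin{itemize}
\item[i)] $N_t=u(t,X_t)$ a.s., and the finite variation part of $X$ is a.s. differentiable at $t$;
\item[ii)] $u(t,\cdot)$ is differentiable at $X_t$ a.s. on $[a_t>0]$, by (\ref{e:krylov});
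\item[iii)] $r\mapsto EN_r^2$ is differentiable at $t$;
\item[iv)] $t$ is a Lebesgue point of the $L^1$-valued maps $r\mapsto a_r$ and $r\mapsto G_ra_r$.
\end{itemize}
Fix such a $t$ and put $v=\partial_xu(t,X_t)$. For $\delta\downarrow0$ along a sequence define
\[
U_\delta=\frac{M_t-M_{t-\delta}}{\sqrt\delta},\quad R_\delta=\frac{N_t-N_{t-\delta}}{\sqrt\delta},\quad c_\delta=\frac{u(t,X_{t-\delta})-N_{t-\delta}}{\sqrt\delta}.
\]
By iii), $(R_\delta)$ is bounded in $L^2$. By iv), the variables $\delta^{-1}\int_{t-\delta}^ta_rdr$ are uniformly integrable. So are the $U_\delta^2$, by the criterion of de la Vall\'ee Poussin and the Burkholder--Davis--Gundy inequality for moderate functions. By i) and ii),
\[
R_\delta-c_\delta-vU_\delta\to0\quad\mbox{in probability on }[a_t>0].
\]
In particular, $(c_\delta)$ is tight on this event.

Let $F\in\cF_{t-}$ be contained in $[a_t>0,|v|\le K]$. Choose $F_\delta\in\cF_{t-\delta}$ converging to $F$ in probability, and $\cF_{t-\delta}$-measurable $v_\delta$, bounded by $K$, converging to $v$ in probability on $F$. Put $F'_\delta=F_\delta\cap[|c_\delta|\le K']\in\cF_{t-\delta}$. The variables
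\[
\chf_{F'_\delta}U_\delta(R_\delta-c_\delta-v_\delta U_\delta)
\]
are uniformly integrable and tend to $0$ in probability. Their expectations are
\[
E\Big[\chf_{F'_\delta}\frac1\delta\int_{t-\delta}^t(G_r-v_\delta)a_r\,dr\Big]=E[\chf_{F'_\delta\cap F}(G_t-v)a_t]+o(1).
\]
Letting $\delta\to0$ and then $K'\to\infty$ gives $E[\chf_F(G_t-v)a_t]=0$. Since $G_t$, $v$ and $a_t$ are $\cF_{t-}$-measurable, $G_t=v$ a.s. on $[a_t>0]$.
\end{proof}

The second lemma combines a localised Girsanov transformation with the local time argument of Le Gall \cite{LeGall}.

\begin{lemma}\label{l:uniq}
Let $\beta$ be any Borel function. Under (W), the admissible solutions of (\ref{e:bridge}) with a given starting point have the same law. If (YW) also holds, they are pathwise unique and strong.
\end{lemma}

\begin{proof}
To simplify the notation take the time interval to be $[0,T]$. Let $Q_1$ and $Q_2$ be the laws of two admissible solutions, and suppose that they agree on $\cB_\rho$ for a $(\cB_t)$-stopping time $\rho$. Define
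\[
\rho_n=T\wedge\inf\Big\{t\ge\rho:\int_\rho^t(a\beta^2)(r,X_r)\,dr=n\Big\},\qquad\rho'=\lim_n\rho_n .
\]
By admissibility the integral a.s. does not jump to infinity, so its value at $\rho_n$ is at most $n$. We can therefore remove the drift $a\beta$ on $[\rho,\rho_n]$ by Girsanov's theorem. This gives measures $R_i\sim Q_i$ that agree with $Q_i$ on $\cB_\rho$, and under which $X$ solves (\ref{e:sde}) on $[\rho,\rho_n]$.

Condition $R_i$ on $\cB_\rho$ and continue it after $\rho_n$ with $P^{\rho_n,X_{\rho_n}}$, as in Sections 6.1 and 6.2 of \cite{SV}. The result solves (\ref{e:sde}) from $(\rho,X_\rho)$, so (W) implies $R_1=R_2$ on $\cB_{\rho_n}$. The density
\[
\frac{dQ_i}{dR_i}=\exp\Big(\int_\rho^{\rho_n}\beta\,(dX-b\,dr)-\frac12\int_\rho^{\rho_n}a\beta^2dr\Big)
\]
is the same functional of the path for $i=1,2$. Thus, $Q_1=Q_2$ on each $\cB_{\rho_n}$, and on $\cB_{\rho'}$ by the continuity of paths. Start from $\rho=0$ and iterate. If $\rho$ lies in one of the intervals $[t_i,t_{i+1})$ in the definition of admissibility, then $\rho'\ge t_{i+1}$. The iteration therefore reaches $T$ in finitely many steps, a.s. under both measures, and $Q_1=Q_2$.

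Next, let $Y$ and $Y'$ be admissible solutions with the same starting point and the same Brownian motion, and put $Z=Y'-Y$. As long as both stay in a compact set, (YW) gives $\int\chf_{[Z>0]}\varrho(Z)^{-1}d\qv Z\le T$. By the occupation times formula, the local time of $Z$ at $0$ vanishes (Lemma IX.3.3 in \cite{RY}). Tanaka's formula then shows that $Y\vee Y'=Y+Z^+$ solves (\ref{e:bridge}). It is admissible, as one sees by taking a common refinement of the two partitions. Hence, $Y\vee Y'$, $Y$ and $Y'$ have the same law, which forces $Y=Y'$.

Admissibility is a property of the law of a solution. It is thus preserved by the coupling used in the proof of the Yamada--Watanabe theorem \cite{YW}, and that proof shows that every admissible solution is strong.
\end{proof}

\end{document}
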